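# Exact Mixing Rate of the Maximally Chaotic System of Infinite Dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast correlations decay in the infinite-dimensional limit of the MIXMAX automorphisms $A(N)$. The limit is not an Anosov system, but it mixes exponentially at all orders, for an arithmetic reason. On Sobolev observables of order $s\le1$ the exact rate is $4Gs/\pi$, where $G$ is Catalan's constant. For two observables of different smoothness the rate is given by the Clausen function, and the best rate per derivative equals the entropy per site. The same method solves a class of translation-invariant lattice systems that includes chains of coupled cat maps. For the matrices $A(N)$ themselves, $N\ge6$, we prove exponential mixing of all orders with constants independent of $N$. We also show that they mix at the exact limiting rate throughout the range of times $1\ll n\ll N$.

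## 1. Introduction

Hyperbolic automorphisms of tori are the basic examples of Anosov C-systems, and their use in Monte Carlo simulation led to the MIXMAX generator [2,3]. The spectrum of the inverse MIXMAX matrix approaches a cardioid as the dimension $N$ grows [4]. G. Savvidy [1] identified the limiting operator, calculated its entropy per spectral period, and argued that it defines a C-system of infinite dimensionality.

What a simulation needs from the C-condition is decay of correlations, and in a fixed dimension this is well understood. Lind [6] derived exponential mixing of ergodic toral automorphisms from a Diophantine lemma of Katznelson [5], and Gorodnik and Spatzier [7] treated correlations of all orders. Fannjiang and Wołowski [8] showed that the growth of frequencies is governed by the entropy per dimension (see also [9]). The constants in these results depend on the dimension, so they do not control the limit $N\to\infty$. For connected groups of infinite dimension, mixing implies mixing of all orders [11], but that theorem gives no rate.

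Hyperbolicity cannot supply a rate either, because the cardioid crosses the unit circle. We shall see that the limiting system has curves of periodic points and is not an Anosov system. Nevertheless, an *integer* frequency cannot stay concentrated near the crossing points. From this we obtain the exact mixing rate of the limiting system (Theorem 1), and bounds for $A(N)$ that are uniform in $N$ and sharp for times $n=o(N)$ (Theorem 2). To our knowledge both results are new.

## 2. Correlation Functions on N-dimensional Tori

Let $\mathbb T=\mathbb R/\mathbb Z$. The matrix $A(N)$ of [1] acts on $\mathbb T^N$. Its entries are $A_{ij}=i-j+2$ for $2\le j\le i$ and $A_{ij}=1$ otherwise. Differences of consecutive rows give its inverse $B$:
$$
(Bu)_1=u_1-u_N+u_{N-1},\quad (Bu)_2=u_2-u_1,\quad (Bu)_i=u_i-2u_{i-1}+u_{i-2}\ \ (i\ge3). \tag{2.1}
$$
This is a second difference on a ring with a defect at site 1. The absolute row and column sums give $\|B\|\le4$. We work with $B$, since passing to $A(N)$ only reverses the order of the times.

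More generally, let $T$ be a surjective endomorphism of a finite or countable product of circles, and let $\langle\cdot\rangle$ be the Haar average. A frequency is a finitely supported integer vector $k$, with Euclidean norm $|k|$. The transpose $M$ of $T$ acts injectively on frequencies. We use the Sobolev seminorms
$$
\|f\|_s^2=\sum_{k\ne0}|k|^{2s}|\hat f(k)|^2 ,
$$
which make no reference to the dimension. For example, $2\pi\|f\|_1=\|\nabla f\|_{L^2}$.

For $a,b>0$, let $D_n(a,b)$ be the supremum of $|\langle f_0\cdot f_1\circ T^n\rangle-\langle f_0\rangle\langle f_1\rangle|$ over $\|f_1\|_a\le1$ and $\|f_0\|_b\le1$. The correlation equals $\sum_{k\neq0}\hat f_1(k)\hat f_0(-M^nk)$, so
$$
D_n(a,b)=\sup_{k\ne0}|k|^{-a}|M^nk|^{-b}. \tag{2.2}
$$
We say that $T$ *mixes at all orders with exponent* $\gamma$ if
$$
\Big|\Big\langle\prod_{j=0}^lf_j\circ T^{t_j}\Big\rangle-\prod_{j=0}^l\langle f_j\rangle\Big|\le Ce^{-\gamma sn}\sum_{i<j}\|f_i\|_s\|f_j\|_s \tag{2.3}
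$$
for all $l\ge1$, $0<s\le1$, functions $|f_j|\le1$, and times $t_j\ge0$ with $t_{j+1}-t_j\ge n$. The constant $C$ must be independent of all these data, including the order $l$.

The next lemma reduces (2.3) to an inequality for a single frequency. It is a dimension-free form of the usual argument by translation along unstable directions (compare [7]). Here $|\cdot|_*$ denotes a seminorm given by a nonnegative quadratic form.

**Lemma 1.** *Fix $n$ and suppose that one of the following holds for all frequencies $k\ne0$.*

*(F) For each $m\ge0$ there is a seminorm with $|M^tk|_*\le C_0|k|$ for $0\le t\le m$, and $|k|\max(1,|M^{m+n}k|_*)\ge R$.*

*(B) There is a seminorm with $|M^tk|_*\le C_0|k|$ for all $t\ge0$, and $|k|_*|M^nk|\ge R$.*

*Then (2.3) holds with $(1+C_0^s)R^{-s}$ in place of $Ce^{-\gamma sn}$.*

*Proof.* Put $\mathcal E(f)^2=\sum|k|_*^{2s}|\hat f(k)|^2$. Take a centred Gaussian sequence $\xi$ with $\mathbb E(k\cdot\xi)^2=|k|_*^2$. Then
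$$
\mathbb E\|f(\cdot+t\xi)-f\|_{L^2}^2=2\sum_k\big(1-e^{-2\pi^2t^2|k|_*^2}\big)|\hat f(k)|^2 .
$$
We recover a constant multiple of $\mathcal E(f)^2$ by integrating against $t^{-1-2s}dt$ if $s<1$, and by dividing by $t^2$ and letting $t\to0$ if $s=1$. The increment of a product of functions bounded by one is at most the sum of their increments. Hence $\mathcal E(\prod F_j)\le\sum\mathcal E(F_j)$ for such functions. The standard deviation $\sigma$ has the same property, and $\sigma(f)\le\|f\|_s$.

In case (F) take $m=t_l-n$ and $F=\prod_{j<l}f_j\circ T^{t_j}$. By the Cauchy–Schwarz inequality,
$$
\Big|\sum_{k\ne0}\hat f_l(k)\hat F(-M^{t_l}k)\Big|\le R^{-s}\|f_l\|_s\big(\sigma(F)+\mathcal E(F)\big)\le(1+C_0^s)R^{-s}\|f_l\|_s\sum_{j<l}\|f_j\|_s .
$$
This splits off the last factor, and we conclude by induction on $l$.

In case (B) take $F=\prod_{j\ge1}f_j\circ T^{t_j-t_0-n}$. The covariance with the first factor is $\sum_{k\ne0}\hat F(k)\hat f_0(-M^nk)$. Its modulus is at most $R^{-s}\mathcal E(F)\|f_0\|_s$, and induction applies again. ∎

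## 3. The Infinite-dimensional Limit and Its Entropy

The operator of [1] is $\psi(x)\mapsto\psi(x)-2\psi(x+1)+\psi(x+2)$ mod 1. It acts separately on each coset $x+\mathbb Z$. Up to a reflection, its action on one coset is the bulk rule of (2.1):
$$
(Tu)_j=u_j-2u_{j-1}+u_{j-2},\qquad u\in\mathbb T^{\mathbb Z}. \tag{3.1}
$$
We take this as the limiting system. If a frequency is written as $k(z)=\sum k_jz^{-j}$, then $M$ is multiplication by $p(z)=(1-z)^2$. Its spectrum is the cardioid $\Gamma=\{p(z):|z|=1\}$.

The cardioid meets the unit circle at $e^{\pm2\pi i/3}$, so there is no uniformly hyperbolic splitting in $\ell^2$. In fact $v_j=\cos(\pi j/3)$ satisfies $T^3v=v$, and its real multiples form a curve of periodic points through the origin. The Anosov property asserted in [1] therefore fails in its usual sense.

The entropy per site is the entropy of the space-time action, which is a Mahler measure [10]. In terms of the Clausen function $\mathrm{Cl}_2(\theta)=-\int_0^\theta\ln(2\sin\frac t2)\,dt$, it equals (see [12])
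$$
h=\int_{|z|=1}\ln^+|p|=\frac2\pi\mathrm{Cl}_2\Big(\frac\pi3\Big)=0.6461\ldots \tag{3.2}
$$
Here and below, integrals over circles are normalised. This is the quantity approximated by $2/\pi$ in [1].

We treat (3.1) as a member of a larger class. Let $d\ge1$, and let $P(z)$ be an $r\times r$ matrix over $\mathbb Z[z_1^{\pm1},\dots,z_d^{\pm1}]$. Assume that $\det P\ne0$ and that its characteristic polynomial is irreducible over $\mathbb Q(z)$. Let $T$ be the endomorphism of $(\mathbb T^r)^{\mathbb Z^d}$ for which $M$ is multiplication by $P$.

Label the eigenvalues $\lambda_j(z)$ measurably. On the probability space $\Omega=\{|z_1|=\dots=|z_d|=1\}\times\{1,\dots,r\}$ put
$$
\phi(z,j)=\ln|\lambda_j(z)|,\qquad I(\beta)=\max_{|E|=\beta}\int_E\phi\qquad(0<\beta<1).
$$
We shall use Mahler's inequality: $\int\ln|q|\ge0$ for every nonzero integer Laurent polynomial $q$. Applied to $\det P$, it gives $\int\phi\ge0$. Hence $I(\beta)>0$ unless $\phi=0$ almost everywhere. For (3.1),
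$$
I(\beta)=\frac2\pi\mathrm{Cl}_2\big(\pi(1-\beta)\big),\qquad \max I=I\big(\tfrac23\big)=h,\qquad 2I\big(\tfrac12\big)=\frac{4G}\pi=1.1662\ldots \tag{3.3}
$$

## 4. The Mixing Rate of the Limiting System

Throughout, $\beta=b/(a+b)$, $\alpha=1-\beta$ and $\kappa(a,b)=(a+b)I(\beta)$. The positive constants $c,C$ never depend on $k$ or $n$.

**Theorem 1.** *For every system in the class of Section 3, and all $a,b>0$ and $n\ge1$,*
$$
c\,n^{-d(a+b)}e^{-\kappa(a,b)n}\le D_n(a,b)\le Ce^{-\kappa(a,b)n}. \tag{4.1}
$$
*The system mixes at all orders with exponent $\kappa(1,1)$, and with no larger exponent. For the limiting system (3.1) this exponent is $4G/\pi$, and the maximum of $\kappa(a,b)/(a+b)$ is the entropy per site $h$.*

Fix a set $E$ of measure $\beta$ and a number $\tau$ such that $\phi\ge\tau$ on $E$ and $\phi\le\tau$ off $E$. Then $\int_E\phi=I(\beta)$.

**Upper bound.** We attach to each frequency $k\neq0$ a function $\tilde k\ge0$ on $\Omega$ such that
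$$
\|\tilde k\|_{L^2}\le C|k|,\qquad\widetilde{Mk}=e^\phi\,\tilde k,\qquad\int\ln\tilde k\ge-C. \tag{4.2}
$$
For (3.1) this is simply $|k(z)|$. In general take $\tilde k(z,j)=|y_j(z)|$, where $y_j=\prod_{i\ne j}(P-\lambda_i)k$. The first property follows from Parseval's identity, and the second from $Py_j=\lambda_jy_j$.

For the third, irreducibility shows that $\Delta=\det(k,Pk,\dots,P^{r-1}k)$ and the discriminant $\mathrm{disc}$ of the characteristic polynomial are nonzero integer Laurent polynomials. This is the analogue of the norm argument of [5,8,9]. The vectors $y_j$ are obtained from the vectors $P^ik$ by a matrix whose determinant has modulus $|\mathrm{disc}|^{1/2}$. Hadamard's inequality gives $\prod|y_j|\ge|\Delta|\,|\mathrm{disc}|^{1/2}$, and Mahler's inequality gives $\int\ln\tilde k\ge0$.

Now write
$$
-C\le\int\ln\tilde k=\int_{E^c}\ln\tilde k+\int_E\ln(e^{n\phi}\tilde k)-nI(\beta).
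$$
Jensen's inequality, applied to each of the last two integrals, yields
$$
\|\tilde k\|_{L^2(E^c)}^\alpha\,\|e^{n\phi}\tilde k\|_{L^2(E)}^\beta\ge c\,e^{nI(\beta)},\qquad\text{hence}\qquad|k|^\alpha|M^nk|^\beta\ge c\,e^{nI(\beta)}. \tag{4.3}
$$
By (2.2) this is the upper bound in (4.1). The derivation of (4.3) used only (4.2).

**Lower bound.** We use Minkowski's theorem in the following form. A positive quadratic form of determinant $D$ on $\mathbb Z^m$ takes a value at most $mD^{1/m}$ at some nonzero point. Consider
$$
Q(k)=|k|^2+e^{-2n\tau}|M^nk|^2
$$
on frequencies supported in a cube of side $L$. Its symbol is $W=1+e^{-2n\tau}(P^n)^*P^n$.

Diagonalise $P(z)$ with unit eigenvectors. The spectral projections are $\prod_{i\ne j}(P-\lambda_i)/(\lambda_j-\lambda_i)$, so the condition number is at most $C/|\mathrm{disc}|$, whose logarithm is integrable. The singular values of $P^n$ exceed the ordered numbers $|\lambda_j|^n$ by at most this factor. Therefore
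$$
\frac1r\int\ln\det W\le2n\int(\phi-\tau)^++C=2n\big(I(\beta)-\beta\tau\big)+C .
$$

Both $k$ and $M^nk$ are supported in a cube of side $L_1=L+O(n)$. For each $\eta$ on the unit torus, discrete Parseval gives
$$
Q(k)=L_1^{-d}\sum_{\omega^{L_1}=\eta}k(\omega)^*W(\omega)k(\omega),
$$
where $\omega^{L_1}=\eta$ is read coordinatewise. On all vectors supported in the larger cube, the right side is a Hermitian form that dominates the identity and has determinant $\prod_\omega\det W(\omega)$. Its principal minor $\det Q$ is at most this product, by interlacing. Averaging logarithms over $\eta$ gives $\ln\det Q\le L_1^d\int\ln\det W$.

For $L\ge n$, Minkowski's theorem and the inequality $|k|^\alpha|M^nk|^\beta\le e^{n\beta\tau}Q(k)^{1/2}$ now provide $k\ne0$ with
$$
|k|^\alpha|M^nk|^\beta\le CL^{d/2}\exp\big(nI(\beta)+Cn^2/L\big). \tag{4.4}
$$
The choice $L=n^2$ proves the lower bound in (4.1).

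**All orders.** Take $\beta=\frac12$. If $\tau\ge0$, then $\phi\ge0$ on $E$, and (4.2), (4.3) give condition (F) with $|k|_*=\|e^{-m\phi}\tilde k\|_{L^2(E)}$. If $\tau<0$, they give condition (B) with $|k|_*=\|\tilde k\|_{L^2(E^c)}$. In both cases $R=ce^{\kappa(1,1)n}$, and Lemma 1 applies. A larger exponent would contradict (4.1), as one sees by taking $l=1$ and two characters. ∎

## 5. Mixing Uniform in the Dimension

We return to $T=B$ on $\mathbb T^N$, with $M=B^{\mathsf T}$. From now on $\kappa$ and $I$ are those of (3.3).

**Theorem 2.** *(a) There are absolute constants $C,\gamma>0$ such that $A(N)$ satisfies (2.3) for every $N\ge6$. For all sufficiently large $N$ one may take $\gamma=1/5$. The map $A(5)$ is not ergodic.*

*(b) If $n\to\infty$ and $n/N\to0$, then $-\frac1n\ln D_n(a,b)\to\kappa(a,b)$. For each $\varepsilon>0$ there are $C,\delta>0$ such that (2.3) holds with $\gamma=4G/\pi-\varepsilon$ whenever $n\le\delta N$.*

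The matrix $M$ is not normal. The following lemma, proved in the Appendix, replaces the spectral theorem.

**Lemma 2.** *(i) For $N\ge6$ no eigenvalue of $M$ is a root of unity. For $N=5$ the numbers $\pm i$ are eigenvalues.*

*(ii) As $N\to\infty$ the eigenvalues approach $\Gamma$ uniformly, and no fixed number is an eigenvalue for infinitely many $N$.*

*(iii) For large $N$ the eigenvalues $\mu$ are simple. For every function $F$ on the spectrum, $\|F(M)\|\le C\max|F(\mu)/\mu|$ with an absolute constant $C$.*

Let $\Pi$ be the spectral projection of $M$ for $|\mu|>1$. For large $N$, part (iii) gives
$$
\|M^{-t}\Pi\|\le C,\qquad\|M^t(1-\Pi)\|\le C\qquad(t\ge0). \tag{5.1}
$$
By Lemma 1 with $|k|_*=|\Pi M^{-m}k|$, it remains to bound $|k|\max(1,|\Pi M^nk|)$ from below.

**Proof of (a).** We use an integer polynomial that vanishes where $\Gamma$ crosses the unit circle, namely $\Phi(\mu)=\mu(\mu^2+\mu+1)$. For $\mu=p(z)\in\Gamma$ and $t=|\mu|$ we have
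$$
\mu^2+\mu+1=(z^2-z+1)(z^2-3z+3),\qquad|\Phi|^2=t^2(1-t)^2(1+3t^2).
$$
For $t\le1$ this is at most $\frac1{16}+3(\frac4{27})^2<0.36^2$. For $t=1/v\ge1$,
$$
|\Phi|^2t^{-10}=v^4(1-v)^2(3+v^2)\le4\big(\tfrac4{27}\big)^2<0.36^2 .
$$
Since $0.36<e^{-1}$, Lemma 2(ii) gives $|\Phi(\mu)|\le e^{-1}\max(1,|\mu|)^5$ on the spectrum for large $N$.

Let $m=\lfloor n/5\rfloor\ge1$. By Lemma 2(i), $\Phi(M)^mk$ is a nonzero integer vector. Split it with $\Pi$ and apply Lemma 2(iii) to the functions $\Phi^m1_{|\mu|\le1}$ and $\Phi^m\mu^{-n}1_{|\mu|>1}$. This gives
$$
1\le|\Phi(M)^mk|\le Ce^{-m}\big(|k|+|\Pi M^nk|\big).
$$
So (F) holds with $R=ce^{n/5}$, uniformly in large $N$. The case $n<5$ is trivial because $|k|\ge1$.

Finitely many $N\ge6$ remain. For these, $\ker\Pi$ contains no nonzero integer vector, since otherwise Kronecker's theorem would produce an eigenvalue that is a root of unity. Katznelson's lemma [5] states that in this situation $|\Pi k|\ge c|k|^{-N}$ for all integer $k\ne0$. Hence $|\Pi M^nk|\ge ce^{\nu n}|k|^{-N}$ for some $\nu>0$, and (F) holds with $R=ce^{\nu n/(N+1)}$. We take the worst of these finitely many constants. Finally, $A(5)$ is not ergodic by Lemma 2(i). ∎

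## 6. The Sharp Rate for the A(N) System

The main step towards Theorem 2(b) is the following claim. If $n\to\infty$ and $n/N\to0$, then for any frequencies $k\ne0$, which may depend on $n$ and $N$,
$$
\liminf\frac1n\ln\big(|k|^\alpha|M^nk|^\beta\big)\ge I(\beta). \tag{6.1}
$$
The difficulty is that $k$ may occupy the whole ring. We shall show that a slowly growing frequency obeys a linear recurrence, which lets us confine it near the defect at small cost. Forcing a recurrence by a small integer polynomial is a classical device, going back to Kronecker and Pólya. For such polynomials see [13].

Suppose that (6.1) fails. Along a subsequence there are fixed $x,y\ge0$ with
$$
|k|\le e^{nx},\qquad|M^nk|\le e^{ny},\qquad\epsilon:=I(\beta)-\alpha x-\beta y>0 .
$$
Split the spectrum at $|\mu|=e^{y-x}$ and apply Lemma 2(iii) to $\mu^t$ inside and to $\mu^{t-n}$ outside. This gives
$$
|M^tk|\le Ce^{nx+t(y-x)}\qquad(0\le t\le n). \tag{6.2}
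$$

Let $Z$ be the cyclic shift, $(Zk)_j=k_{j+1}$. Then $\|v(Z)\|\le\|v\|_\infty$, where the supremum is over the unit circle. Write $k\simeq k'$ if two vectors agree outside $O(n)$ sites around site 1. This relation is preserved by Laurent polynomials in $Z$ of degree $O(n)$. Since $M$ and $p(Z)$ differ only in rows $1$ and $N$, we have $M^tk\simeq p(Z)^tk$ for $t=O(n)$.

**Step 1. A fixed integer polynomial.** There are $\ell\ge1$, a nonzero $q\in\mathbb Z[z]$ and real polynomials $v_0,v_1$ such that
$$
q=v_0+v_1p^\ell,\qquad e^{\ell x}\|v_0\|_\infty+e^{\ell y}\|v_1\|_\infty\le\tfrac12. \tag{6.3}
$$
To see this, put $L=\ell^2$ and $L_1=L+2\ell$, and let $K$ be the $L_1\times L$ matrix of multiplication by $p^\ell$. The quadratic form
$$
Q(q)=\min\{e^{2\ell x}|v_0|^2+e^{2\ell y}|v_1|^2:\ q=v_0+Kv_1\}
$$
has the matrix $(e^{-2\ell x}+e^{-2\ell y}KK^{\mathsf T})^{-1}$. Consequently
$$
(\det Q)^{-1}=e^{-4\ell^2x}\det\big(e^{-2\ell x}+e^{-2\ell y}K^{\mathsf T}K\big).
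$$
The last matrix is an $L\times L$ Toeplitz matrix with symbol $W=e^{-2\ell x}+e^{-2\ell y}|p|^{2\ell}$. By Szegő's inequality its determinant is at least $\exp(L\int\ln W)$. Keeping the second term of $W$ on $E$ and the first term off $E$ gives $\int\ln W\ge2\ell\epsilon$.

For $\ell\ge2$, Minkowski's theorem therefore gives an integer $q\ne0$ with $Q(q)\le L_1e^{4x-\ell\epsilon}$. Since $\|v_i\|_\infty\le\sqrt{L_1}\,|v_i|$, inequality (6.3) holds for large $\ell$. We now fix $\ell$ and $q$.

**Step 2. A recurrence.** Let $m=\lfloor n/\ell\rfloor$. Then
$$
q(Z)^mk\simeq\sum_j\binom mjv_0(Z)^{m-j}v_1(Z)^jM^{\ell j}k .
$$
By (6.2) and (6.3) the right side has norm at most $C2^{-m}$, which is eventually less than one. The left side is an integer vector, so $q(Z)^mk\simeq0$.

**Step 3. Lowering its order.** Fix $\eta>0$ and put $m'=\lceil\eta n\rceil$. Define
$$
\chi=\Big(1-\frac{q(z)q(1/z)}{\|q\|_\infty^2}\Big)^{\nu},\qquad H=\sum_{j<m}\binom{m+m'}j\chi^{m+m'-j}(1-\chi)^j .
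$$
On the circle $0\le\chi\le1$, and $\theta=\|q\chi\|_\infty$ tends to zero as the integer $\nu$ grows. Since $q$ divides $1-\chi$, the power $q^m$ divides $1-H$. Step 2 then gives
$$
q(Z)^{m'}k\simeq(q^{m'}H)(Z)k .
$$
Every term of $H$ contains $\chi^{m'}$, so the right side has norm at most $2^{m+m'}\theta^{m'}e^{nx}$. This is less than one for a sufficiently large $\nu$, independent of $n$. By integrality again, $q(Z)^{m'}k\simeq0$.

**Step 4. Confinement.** Since $\mathbb Q[z]/(q)$ is finite-dimensional, there is a nonzero $J=\sum J_i\mu^i\in\mathbb Z[\mu]$ such that $q$ divides $J(p(z))$ over $\mathbb Q$. Put $k'=J(M)^{m'}k$. By Step 3, $k'\simeq0$, and by Lemma 2(ii), $k'\ne0$ for large $N$. With $C_J=\sum|J_i|4^i$, which does not depend on $\eta$,
$$
|k'|\le C_J^{m'}e^{nx},\qquad|M^nk'|\le C_J^{m'}e^{ny}. \tag{6.4}
$$

**Step 5. A line with one defect.** Because $n=o(N)$, the first $n$ iterates of $k'$ stay away from the far side of the ring. Cut the ring there and relabel the sites $N,N-1,\dots$ as $0,-1,\dots$. On the resulting line the rule (2.1) has a formal eigenvector with eigenvalue $p(z)$:
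$$
u_i=z^{-i}\ \ (i\le0),\qquad u_i=\frac{1-z}{2z(2-z)}\big(z^{1-i}+(2-z)^{1-i}\big)\ \ (i\ge1).
$$
For a finitely supported frequency $k\neq0$ put $\tilde k=|\sum k_iu_i(z)|$. We check (4.2).

The second property is the eigenvalue equation. On the circle $|2-z|^2=1+2|1-z|^2$, so summing a geometric series gives
$$
|1-z|^2\sum_{i\ge1}|2-z|^{2-2i}\le\tfrac92 .
$$
Together with Parseval's identity and the Cauchy–Schwarz inequality, this proves the first property.

For the third, the only possible pole of $u_i$ in the closed disc is at $z=0$. Its expansion there begins with $z^{-i}$ times $1$, $\frac12$ or $\frac14$. The leading coefficient of $\sum k_iu_i$ thus has modulus at least $\frac14$, and Jensen's formula gives $\int\ln\tilde k\ge-\ln4$.

Hence (4.3) applies to $k'$. Comparing it with (6.4) gives $\epsilon\le\eta\ln C_J$. As $\eta$ is arbitrary, this is a contradiction, and (6.1) is proved.

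**Proof of Theorem 2(b).** Inequality (6.1) bounds $D_n$ from above. For the opposite bound, take the frequency in (4.4) with $L=\min(n^2,\lfloor N/2\rfloor)$. Place it on the ring so that its first $n$ iterates avoid the defect. The error terms in (4.4) are $e^{o(n)}$, which proves the first assertion.

For the second, it suffices by Lemma 1 to exclude sequences with $n\to\infty$, $n/N\to0$ and
$$
|k|\le e^{nx},\qquad|\Pi M^nk|\le e^{ny},\qquad x,y\ge0,\qquad x+y<4G/\pi .
$$
Bounded values of $n$ are absorbed in the constant. By (5.1),
$$
|M^{n'}k|\le Ce^{nx}+4^{n'-n}e^{ny}\qquad(n'\ge n).
$$
If $y\ge x$, the choice $n'=n$ contradicts (6.1) with $\beta=\frac12$.

If $y<x$, take $n'=n+\lfloor n(x-y)/\ln4\rfloor$, so that $|M^{n'}k|\le Ce^{nx}$. Then (6.1) with $\beta=\frac23$ gives $x\ge h\,(1+(x-y)/\ln4)$. Since $0.466<h/\ln4<\frac12$, it follows that
$$
h\le\Big(1-\frac h{\ln4}\Big)x+\frac h{\ln4}\,y\le0.534\,(x+y)<0.624 .
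$$
This contradicts (3.2). ∎

## 7. Coupled Cat Maps and Monte Carlo Averages

Axenides, Floratos and Nicolis [15] studied multiple mixing in finite chains of coupled cat maps. Their infinite homogeneous chain corresponds to
$$
P=\begin{pmatrix}1&w\\w&1+w^2\end{pmatrix},\qquad w=c_0+c_1(z+z^{-1}),
$$
with integers $c_0$ and $c_1\neq0$. The discriminant $w^2(w^2+4)$ is not a square, because $w^2+4$ has simple zeros. Theorem 1 therefore applies. The eigenvalues are reciprocal, so the exact exponent $\kappa(1,1)$ is the entropy per site. Freymond and Kapustin [16] use a related norm argument to prove the spreading of each fixed frequency in quantum versions of such chains. Our bounds are uniform over all frequencies.

Mixing times that shrink as the system grows were reported in [14,15]. In [14] the order of smoothness of the observables grows with $N$. Theorem 2(b) shows that on a Sobolev class of fixed order the MIXMAX rate stays finite as $N\to\infty$.

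Summing the two-point bound of Theorem 2(a) over time gives a Monte Carlo error estimate with an absolute constant:
$$
\Big\|\frac1m\sum_{t<m}f\circ A(N)^t-\langle f\rangle\Big\|_{L^2}\le\frac{C\,\|\nabla f\|_{L^2}}{\sqrt m}\qquad(N\ge6,\ m\ge1).
$$
These statements concern Haar measure on the torus. They are consistent with the short relations at small lags that L'Ecuyer, Wambergue and Bourceret [17] found in the finite-field generator.

## 8. Conclusion

The infinite-dimensional MIXMAX system is not uniformly hyperbolic, yet it mixes exponentially at all orders, with exact exponent $4G/\pi$. Its entropy per site is the best decay rate per derivative. The finite systems mix exponentially, uniformly in $N\ge6$, and share the limiting rates for $1\ll n\ll N$. For times comparable to $N$ or longer we have proved a uniform exponent, but we have not determined the optimal one.

## Appendix. The Spectrum of the A(N) System

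We prove Lemma 2, working with $B=M^{\mathsf T}$. A recursion for the characteristic polynomial appears in [3], and the cardioid in [4].

**Eigenvalues.** From (2.1) one checks that $1$ is not an eigenvalue, and that for $\mu\neq1$ rows $2,\dots,N$ determine an eigenvector from its first entry. Write
$$
\mu=w^2,\quad\operatorname{Re}w\ge0,\quad z=1-w,\quad z'=1+w,\quad\rho=z/z',\quad u_i=\tfrac12\big(z^{1-i}+z'^{\,1-i}\big).
$$
Then
$$
(B-w^2)u=\delta(w)e_1,\qquad\delta(w)=zz'-\tfrac w2\big(z^{1-N}-z'^{\,1-N}\big). \tag{A.1}
$$
The eigenvalue equation $\delta=0$ reads
$$
z^N=\frac{w\,(1-\rho^{N-1})}{2z'}. \tag{A.2}
$$
Since $|\rho|\le1$, it gives $|z|^N\le|w/z'|<1$. Hence $|w|<2$ and $1+2|w|^2<|z'|^2<9$.

**Part (i).** If a root of unity of order $m$ is an eigenvalue, so is its conjugate $e^{2\pi i/m}$. The condition $|z|<1$ forces $m\ge4$. Then $|z|<0.77$, $|z'|>1.8$ and $|zz'|\le\sqrt2$. Equation $\delta=0$ requires $|z|^{1-N}-|z'|^{1-N}\le2\sqrt2$, but for $N\ge6$ the left side exceeds $3.6$.

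For $N=5$ we have $(1-\mu)^4\delta=(1-\mu)^5-4\mu-4\mu^2$, which vanishes at $\mu=\pm i$.

**Part (ii).** All limits below are uniform over the spectrum. The bounds following (A.2) give
$$
|\rho|^{N-1}\le|w|^{1/2}(1+2|w|^2)^{-(N-1)/2}\to0 .
$$
Thus for large $N$,
$$
|w|/7\le|z|^N\le|w| . \tag{A.3}
$$
As $|z|\ge1-|w|$, the upper bound forces $N|w|\to\infty$. The lower bound then gives $|z|\to1$. Since $\mu=p(z)$ and $|z|<1$, both assertions of (ii) follow.

**Part (iii).** At an eigenvalue,
$$
\delta'(w)=-2w-\frac{zz'}w-(N-1)z'\,\frac{1+\rho^N}{1-\rho^{N-1}}=-Nz'(1+o(1)).
$$
Let $S$ be the reflection $i\mapsto2-i$ mod $N$. From (2.1), $B^{\mathsf T}=SBS$, so $Su$ is a left eigenvector. Differentiating (A.1) and pairing with $Su$ gives $-2w\,u\cdot Su=\delta'(w)\ne0$. The eigenvalue is therefore simple, and its spectral projection is
$$
-2w\,u\,(Su)^{\mathsf T}/\delta'(w),\qquad|\delta'(w)|\ge N/2. \tag{A.4}
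$$

Next we show that the roots are separated. Write (A.2) as $\Psi(z)=1$, where $\Psi=2z'z^N/(w(1-\rho^{N-1}))$. On the disc of radius $1/N$ about a root $z_0$ we still have $N|w|\to\infty$ and $\rho^{N-1}\to0$. Hence $\Psi'/\Psi=N(z_0^{-1}+o(1))$ there, and
$$
\ln\Psi(z)=N(z-z_0)\big(z_0^{-1}+o(1)\big).
$$
This lies in $2\pi i\mathbb Z$ only at $z=z_0$, so distinct roots are at least $1/N$ apart.

For $k\in\mathbb C^N$ put $U(z)=\sum k_iz^{N-i}$, so that $2k\cdot u=z^{1-N}U(z)+\sum k_iz'^{\,1-i}$. The geometric series of Step 5 and (A.3) give
$$
|w|^3|k\cdot u|^2\le C|z|^N|U(z)|^2+C|k|^2 .
$$
The function $|z|^N|U|^2$ is subharmonic. Averaging it over the disjoint discs of radius $1/(2N)$ about the roots, we obtain
$$
\sum_{\rm roots}|z|^N|U|^2\le CN^2\int_{|z|\le1+1/N}|z|^N|U|^2\,d^2z\le CN|k|^2 .
$$
Consequently $\sum_{\rm roots}|w|^3|k\cdot u|^2\le CN|k|^2$. By (A.4) and the Cauchy–Schwarz inequality, for all $k,k'\in\mathbb C^N$,
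$$
|k'\cdot F(B)k|\le\frac4N\max\Big|\frac{F(\mu)}\mu\Big|\sum_{\rm roots}|w|^3\,|k'\cdot u|\,|Sk\cdot u|\le C\max\Big|\frac{F(\mu)}\mu\Big|\,|k|\,|k'| .
$$
Since $F(M)=F(B)^{\mathsf T}$, this proves (iii). ∎
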